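\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oc{\mathscr O}
\newcommand\Cc{\mathscr C}
\newcommand\Lc{\mathcal L}
\newcommand\Ec{\mathcal E}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\di{\partial}
\newcommand\per{\operatorname{per}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Minimal surfaces with crystallographic symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periodic minimal surface, crystallographic group, Runge approximation, Jacobi field}
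\subjclass[2020]{Primary 53A10; Secondary 20H15, 32E30, 53C42}

\begin{document}

\begin{abstract}
We prove that every crystallographic group $\Gamma$ acting on $\R^n$ $(n\ge 3)$ is the full symmetry group of a connected, properly immersed minimal surface with compact quotient. In particular, all $230$ space groups occur for triply periodic minimal surfaces in $\R^3$. We also prove a Runge theorem for compact quotients: on invariant sets which are compact modulo $\Gamma$, every equivariant conformal minimal immersion is a limit of equivariant conformal minimal immersions of surfaces with compact quotient. Hence, in any closed flat manifold, every compact piece of an orientable minimal surface is a smooth limit of domains in closed minimal surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Among the most familiar symmetric minimal surfaces are the triply periodic ones, such as Schwarz's surfaces and Schoen's gyroid. Each of them is invariant under a \emph{crystallographic group}, that is, a discrete group of Euclidean motions of $\R^n$ with compact orbit space. In this paper we show that every crystallographic group is the symmetry group of such a surface. We also show that periodic minimal surfaces are locally as plentiful as arbitrary ones.

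Let a discrete group $\Gamma$ act on $\R^n$ by Euclidean motions, and let it act properly discontinuously on a Riemann surface $X$ by holomorphic automorphisms. A map $F:X\to\R^n$ is \emph{equivariant} if $F(gx)=gF(x)$ for all $g\in\Gamma$ and $x\in X$. Forstneri\v c \cite[Theorems 1.1 and 7.1]{F} found a condition on the stabilisers which characterises the existence of equivariant conformal minimal immersions when $X/\Gamma$ is \emph{noncompact}; see \cite{AF26} for its corrected form. His proof rests on the Oka principle over the open Riemann surface $X/\Gamma$. This tool is lost when $X/\Gamma$ is compact, as it is for the classical triply periodic surfaces. Our first result concerns this case.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a crystallographic group acting on $\R^n$ $(n\ge3)$. There are a connected Riemann surface $X$, a free and properly discontinuous holomorphic action of $\Gamma$ on $X$ with compact quotient, and an equivariant conformal minimal immersion $F:X\to\R^n$ such that $\Gamma$ is the group of \emph{all} Euclidean motions preserving $F(X)$. There are infinitely many pairwise noncongruent such surfaces for which $X/\Gamma$ has the same genus.
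\end{theorem}

The map $F$ is proper since $X/\Gamma$ is compact. For $n=3$, the theorem says that each of the $230$ space groups, with any lattice parameters that it admits, is the symmetry group of an immersed triply periodic minimal surface.

Our second result is an approximation theorem. In contrast to the noncompact case, the Riemann surface cannot be fixed in advance. For example, a general compact Riemann surface of genus at least three has no conformal minimal immersion in any flat $3$-torus (see \cite{P}). However, any part of the surface with nonempty boundary may be prescribed.

\begin{theorem}\label{th:Runge}
Let $\Gamma$ be a crystallographic group acting on $\R^n$ $(n\ge3)$. Assume that $\Gamma$ acts properly discontinuously and holomorphically on a possibly disconnected Riemann surface $X$, that a generic point has trivial stabiliser, and that $X/\Gamma$ has no compact components. Let $F:X\to\R^n$ be an equivariant conformal minimal immersion, and let $K\subset X$ be a closed invariant set with $K/\Gamma$ compact. Given $r\in\N$ and $\epsilon>0$, there are
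\begin{enumerate}[\rm (i)]
\item a connected Riemann surface $\wt X$ with a properly discontinuous holomorphic action of $\Gamma$ such that $\wt X/\Gamma$ is compact,
\item an equivariant holomorphic embedding $\jmath$ of a neighbourhood of $K$ in $\wt X$, and
\item an equivariant conformal minimal immersion $\wt F:\wt X\to\R^n$,
\end{enumerate}
such that $\|\wt F\circ\jmath-F\|_{\Cc^r(K)}<\epsilon$.
\end{theorem}

The norm is taken with respect to a fixed invariant metric on $X$. We now give some corollaries. An immersion is called \emph{nondegenerate} if its image lies in no affine hyperplane.

\begin{corollary}
A discrete group $\Gamma$ of Euclidean motions of $\R^n$ $(n\ge3)$ admits a nondegenerate equivariant conformal minimal immersion of a connected Riemann surface $X$ with $X/\Gamma$ compact if and only if $\Gamma$ is crystallographic.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{th:main}, since a crystallographic group preserves no proper affine subspace. Conversely, by Bieberbach's theory, $\Gamma$ acts cocompactly on some invariant affine subspace $A$ (see \cite[Chapter 3]{W}). Let $F^\perp$ be the component of $F$ normal to $A$. The function $|F^\perp|^2$ is invariant and satisfies $\Delta|F^\perp|^2=2|\nabla F^\perp|^2$. Hence $F^\perp$ is constant, and nondegeneracy gives $A=\R^n$.
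\end{proof}

\begin{corollary}\label{cor:dense}
Let $U$ be an open Riemann surface, $K\subset U$ a compact set, and $n\ge3$.
\begin{enumerate}[\rm (a)]
\item For any crystallographic group $\Gamma$, every conformal minimal immersion $U\to\R^n$ is a smooth limit on $K$ of connected, proper, $\Gamma$-invariant minimal surfaces with compact quotient.
\item Every conformal minimal immersion of $U$ in a closed flat $n$-manifold $W$ is a smooth limit on $K$ of closed connected minimal surfaces in $W$.
\end{enumerate}
In both cases, the approximating surfaces contain a conformal copy of $K$.
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{th:Runge} to $X=\Gamma\times U$. For (b), write $W=\R^n/\Gamma$, let $X\to U$ be the pullback of the covering $\R^n\to W$, apply the theorem, and divide by $\Gamma$.
\end{proof}

Thus every compact piece of an orientable minimal surface in $\R^3$ is shadowed by a triply periodic minimal surface with a prescribed lattice.

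\begin{remark}\label{rem:extra}
Let $\Lambda$ be the lattice of translations in $\Gamma$. The surfaces that we construct for Theorem \ref{th:Runge} are also invariant under $N^{-1}\Lambda$, where $N$ may be taken arbitrarily large. The surfaces in Corollary \ref{cor:dense}(b) can therefore be chosen such that their normalised area measures converge to the normalised volume of $W$.
\end{remark}

Periodic minimal surfaces with particular groups have a long history. We mention the work of Schoen \cite{S}, of Nagano and Smyth \cite{NS} on Weyl groups, of Meeks \cite{M}, and of Fischer and Koch \cite{FK}. Traizet \cite{T} constructed embedded examples of every genus at least three in every flat $3$-torus. Closest to the present paper are the works of Pirola \cite{P} and of Arezzo and Pirola \cite{AP}; see also \cite{BP}. They obtain compact minimal surfaces in flat tori by perturbing Weierstrass data without nontrivial Jacobi fields until the periods become rational, and we use this idea in Section \ref{sec:Runge}. To our knowledge, neither the realisation of all crystallographic groups nor approximation by periodic surfaces was known.

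Runge theorems for minimal surfaces in $\R^n$ are available when the approximating surfaces have ends. See \cite{AFL} for open Riemann surfaces, \cite{L,AL22,AL26} for finite total curvature, and \cite{F,AF26} for the equivariant theory. Gournay \cite{G} proved a Runge theorem for closed pseudoholomorphic curves by grafting rational curves. Corollary \ref{cor:dense}(b) may also be compared with the theorem of Irie, Marques and Neves \cite{IMN} that closed minimal hypersurfaces have dense union for a generic metric.

The main point of the proof is to place a given minimal surface, up to a small error, in a compact one which has arbitrary real periods but no Jacobi fields other than translations (Lemma \ref{lem:main}). We first approximate the Gauss map algebraically. We then attach a rational curve of high degree at many points and smooth the resulting nodal curve, in the manner of Koll\'ar, Miyaoka and Mori \cite{KMM}. A double cover removes the poles of the Weierstrass form, as in the hyperelliptic surfaces of Schwarz and Meeks. Jacobi fields are controlled by Lemma \ref{lem:nodal}, which shows that their limits are continuous across the nodes. Theorem \ref{th:Runge} is proved in Section \ref{sec:Runge}. In Section \ref{sec:sym} we remove the unwanted symmetries and prove Theorem \ref{th:main}.

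Our surfaces are immersed, and those in Theorem \ref{th:Runge} have more symmetries than $\Gamma$. We do not know the answers to the following questions.

\begin{problem}
Can the surfaces in Theorem \ref{th:main} be chosen embedded? Can the surfaces in Theorem \ref{th:Runge} be chosen with symmetry group exactly $\Gamma$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Fix a crystallographic group $\Gamma$ with translation lattice $\Lambda$. The finite group $P=\Gamma/\Lambda$ acts faithfully on $\R^n$ and $\C^n$ by linear parts. It acts on the tori $T=\R^n/\Lambda$ and $T_N=\R^n/N^{-1}\Lambda$ in two ways: affinely, through $\Gamma$, and linearly. For a surface with a $P$-action, equivariance of maps to these tori refers to the affine action unless stated otherwise. Equivariance of vector-valued maps and forms refers to the linear action.

Suppose that $\Sigma$ is compact and connected, and that $F:\Sigma\to T_N$ is an equivariant conformal minimal immersion whose periods generate $N^{-1}\Lambda$. Then
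\begin{equation}\label{eq:lift}
\{(x,p)\in\Sigma\times\R^n: F(x)=p \bmod N^{-1}\Lambda\}
\end{equation}
is a connected Riemann surface. The diagonal action of $\Gamma$ on it is properly discontinuous with compact quotient, and the projection to $\R^n$ is an equivariant conformal minimal immersion.

\subsection*{Weierstrass forms}
Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\C^n$, and let $Q\subset\CP^{n-1}$ be the quadric $\ip zz=0$. We identify $Q$ with the space of oriented planes in $\R^n$. A \emph{Weierstrass form} is a nowhere vanishing holomorphic $\C^n$-valued $1$-form $\Phi$ with $\ip\Phi\Phi=0$. The local primitives of $\Re\Phi$ are conformal minimal immersions with Gauss map $G=[\Phi]$. We call $G$ and $\Phi$ \emph{full} if the image of $G$ lies in no hyperplane.

For a holomorphic map $G:C\to Q$ we write $\ell=G^*\Oc(-1)$, so that $G^*TQ=\mathrm{Hom}(\ell,\ell^\perp/\ell)$. Let $\omega_C$ be the canonical bundle and set $B=(\omega_C\otimes\ell)^{-1}$. If $f$ is a holomorphic section of $B^2$ with simple zeros, then
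\begin{equation}\label{eq:double}
\Sigma=\{y\in B: y^2=f\},\qquad \Phi=1/y
\end{equation}
define a double cover of $C$ and a Weierstrass form on it. Indeed, $dz/\sqrt z=2\,d\sqrt z$ is regular and nonzero at a branch point. The Gauss map of $\Phi$ is the pullback of $G$, and the covering involution $\iota$ satisfies $\iota^*\Phi=-\Phi$. If $G$ is equivariant and $f$ is invariant, then $P$ acts on $\Sigma$, this action commutes with $\iota$, and $\Phi$ is equivariant.

We use Runge's theorem in the following form (see \cite{R,FFW}). Let $S$ be a compact set in a compact Riemann surface, and let $D$ be a finite set outside $S$ which meets every component of the complement of $S$. Then holomorphic sections of a line bundle near $S$ can be approximated by meromorphic sections with poles in $D$, with jet interpolation on a finite set. Averaging over $P$ gives the same statement for invariant sections.

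The next lemma is the usual period domination argument from \cite{AF14}.

\begin{lemma}\label{lem:periods}
Let $M$ be a compact, smoothly bounded, $P$-invariant domain in an open Riemann surface, and let $\Phi$ be an equivariant Weierstrass form near $M$.
\begin{enumerate}[\rm (a)]
\item Every class in $H^1(M,\R^n)^P$ contains $\Re\chi$ for an equivariant holomorphic form $\chi$ near $M$ with $\ip\chi\Phi=0$. We may require $\chi$ to vanish to a given order on a given finite invariant set $Z$.
\item If $\Phi$ is full on each component of $M$, then every class in $H^1(M,\C^n)^P$ contains $h\Phi$ for an invariant holomorphic function $h$ near $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, we may ignore the group. Choose loops $\gamma_i\subset M\setminus Z$ forming a homology basis, such that their union is Runge and each $\gamma_i$ contains an arc missed by the others. If (a) fails, there are $v_i\in\R^n$, not all zero, with $\sum_i\Re\int_{\gamma_i}\ip{v_i}\chi=0$ for all $\chi$ as in (a). By Mergelyan's theorem, this also holds for continuous $\ell^\perp$-valued forms along $\bigcup_i\gamma_i$. Hence $v_i\in\ell$ along an arc, and $v_i=0$ since a real null vector vanishes. This is a contradiction. In case (b), the same argument gives $v_i\in\C^n$ with $\ip{v_i}\Phi=0$ along an arc, so $v_i=0$ by fullness.
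\end{proof}

\subsection*{Jacobi fields}
Given a holomorphic map $G:\Sigma\to Q$, let $\Pi(x)$ be the orthogonal projection of $\R^n$ onto the orthogonal complement of the plane $G(x)$. A \emph{normal field} is a map $s:\Sigma\to\R^n$ with $\Pi s=s$. The second variation of area of any minimal immersion with Gauss map $G$ is $\int|ds|^2-2|(d\Pi)s|^2$. In conformal coordinates, its Jacobi operator is therefore a positive multiple of
\[
Js=\Pi\Delta s+2\sum_{i=1}^2(\di_i\Pi)^2s .
\]
Solutions of $Js=0$ are the \emph{Jacobi fields of $G$}. They are real analytic. Applying $\Delta$ to $s=\Pi s$ shows that they satisfy
\begin{equation}\label{eq:Jacobi}
\Delta s=-2\sum_i(\di_i\Pi)^2s+2\sum_i\di_i\Pi\,\di_is+(\Delta\Pi)s.
\end{equation}

The \emph{translation fields} $\Pi v$ $(v\in\R^n)$ are Jacobi fields. If $\Sigma$ is connected and $G$ is nonconstant, then $\Pi v\equiv0$ implies $v=0$. Otherwise, the holomorphic generator $\phi$ of $\ell$ with $\ip\phi v=|v|^2$ would have constant real part $v$, and so would be constant. We call a nonconstant map $G$ on a compact connected Riemann surface \emph{rigid} if all of its Jacobi fields are translation fields.

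For $n=3$, the following lemma belongs to the circle of results in \cite{MR,EK}.

\begin{lemma}\label{lem:poly}
Let $e_0,e_\infty\in\C^n$ be null vectors with $\ip{e_0}{e_\infty}=1$, and let $W=\{e_0,e_\infty\}^\perp$. Let $w:\C\to W$ be a polynomial of degree $a\ge1$ whose leading coefficient is not null. Set
\begin{equation}\label{eq:phi}
\phi=e_0+w-\tfrac12\ip ww e_\infty .
\end{equation}
Then the map $G=[\phi]:\CP^1\to Q$ has degree $2a$ and is rigid.
\end{lemma}

\begin{proof}
The degree is clear. Let $s$ be a Jacobi field. On a simply connected open Riemann surface $U\subset\CP^1$, choose a smooth section $\eta$ of $\ell$ such that $-\bar\di\eta$ is the Hermitian projection of $\bar\di s$ to $\ell$. Then $Y=s+\eta+\bar\eta$ satisfies $\ip{\di Y}{\ell}=0$. Thus $Y$ is a variation of a minimal immersion with Gauss map $G$ which preserves both conformality and minimality to first order. Hence $Y$ is harmonic. We can write $Y=2\Re H$ with $H$ holomorphic, and then
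\begin{equation}\label{eq:H}
\ip{dH}{\ell}=0,\qquad s=2\Pi\Re H.
\end{equation}

Do this on $\C$ and on a disc around $\infty$, obtaining $H$ and $\wt H$. The two sections $\eta$ differ by a holomorphic section of $\ell$. After adding an imaginary constant to $\wt H$, we therefore have $H-\wt H\in\ell$ on the overlap. Subtracting $\wt H(\infty)$ from both maps changes $s$ by a translation field, so we may assume that $\wt H(\infty)=0$. Replacing $H$ by $H-\ip H{e_\infty}\phi$ preserves \eqref{eq:H}, and gives $\ip H{e_\infty}=0$. Near $\infty$ we then have $H=\wt H-\ip{\wt H}{e_\infty}\phi$.

Let $z$ be a local coordinate centred at $\infty$. The equation
\[
\tfrac12\ip ww\,d\ip{\wt H}{e_\infty}=\ip{d\wt H}{e_0+w}
\]
shows that $\ip{\wt H}{e_\infty}=O(z^{a+1})$. Hence the $W$-component of $H$ is an entire map of size $O(z)$ at infinity, so it vanishes. Thus $H=he_\infty$ for a function $h$, and \eqref{eq:H} gives $dh=0$. So $s$ is a translation field.
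\end{proof}

\section{Jacobi fields on degenerating Riemann surfaces}\label{sec:nodal}

A Jacobi field on a nodal curve will mean a \emph{continuous} normal field which is a Jacobi field on each irreducible component.

\begin{lemma}\label{lem:nodal}
Let $t$ be a proper holomorphic map from a smooth complex surface $\mathcal S$ to a disc around $0\in\C$, with connected fibres $\mathcal S_t$. Assume that the irreducible components of $\mathcal S_0$ are smooth, and that $t$ is a submersion except at finitely many points of $\mathcal S_0$ where $t=xy$ in local coordinates. Let $G:\mathcal S\to Q$ be holomorphic and nonconstant on $\mathcal S_0$. If every Jacobi field on $\mathcal S_0$ is a translation field, then $G|_{\mathcal S_t}$ is rigid for all small $t\neq0$.
\end{lemma}

\begin{proof}
Choose a small disc $U\subset\mathcal S_0$, away from the nodes, on which $G$ is nonconstant. Identify it with discs in the nearby fibres. If the lemma fails, there are $t_k\to0$ such that the space of Jacobi fields on $\mathcal S_{t_k}$ has dimension greater than $n$. Pick Jacobi fields $s_k$ with
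\[
\max|s_k|=1,\qquad \int_Us_k=0.
\]
A subsequence converges smoothly away from the nodes. The limit $s$ is bounded, so it extends to a Jacobi field on each component separately. We shall show that $s\neq0$ and that $s$ is continuous at the nodes. This gives a contradiction: we would have $s=\Pi v$ and $\int_U|\Pi v|^2=\ip v{\int_Us}=0$, whence $v=0$.

On the neck $\{xy=t_k\}$ we use the conformal coordinate $\log x=\tau+i\vartheta$, and we set $\rho=|x|+|y|$. Then $\Delta\rho=\rho$. The derivatives of $\Pi$ with respect to $\tau$ and $\vartheta$, of orders one and two, are $O(\rho)$. By \eqref{eq:Jacobi} and interior elliptic estimates,
\begin{equation}\label{eq:neck}
|ds_k|\le c,\qquad |\Delta s_k|\le c\rho
\end{equation}
with $c$ independent of $k$. Hence $\ip{s_k}e+c\rho$ is subharmonic for every unit vector $e$. The maximum of $|s_k|$ on $\{|x|,|y|\le\delta\}$ thus exceeds its maximum on the two boundary circles by at most $2c\delta$. Taking $\delta$ small shows that $s\ne0$.

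Fix a node, and let $s'$ and $s''$ be the values of $s$ there on the branches $\{y=0\}$ and $\{x=0\}$. Let $m_k(\tau)$ be the mean of $s_k$ over the circle $\log|x|=\tau$, and let $a_k$ be the value of $dm_k/d\tau$ on the middle circle $|x|=|y|$. By \eqref{eq:neck}, $dm_k/d\tau=a_k+O(\rho)$. The difference of the means over $|x|=\delta$ and $|y|=\delta$ is therefore $a_k\log(\delta^2/|t_k|)+O(\delta)$. Letting $k\to\infty$ and then $\delta\to0$ gives
\begin{equation}\label{eq:flux}
a_k\log(1/|t_k|)\longrightarrow s'-s''.
\end{equation}

Let $C$ be a component of $\mathcal S_0$. Extend $s|_C$ smoothly to a neighbourhood of $C$ in $\mathcal S$, and apply $\Pi$ to obtain a normal field $\sigma$. Let $C_k\subset\mathcal S_{t_k}$ be the domain near $C$ bounded by the middle circles of the adjacent necks. Away from the necks we have $J\sigma=O(|t_k|)$ on $C_k$. Near a node where $C=\{y=0\}$, the vector fields $\di_\tau$ and $\di_\vartheta$ are smooth on $\mathcal S$ and tangent to $C$. So $J\sigma$ is a smooth function of $(x,y)$ which vanishes on $C$, and hence it is $O(|y|)$. It follows that $\int_{C_k}|J\sigma|=O(|t_k|^{1/2})$.

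On the middle circle of this neck, both $\sigma-s'$ and $\di_\tau\sigma$ are $O(|t_k|^{1/2})$. The circle therefore contributes $-2\pi\ip{a_k}{s'}+O(|t_k|^{1/2})$ to the boundary term of Green's formula for $s_k$ and $\sigma$ on $C_k$. For the component on the other side of the node, it contributes $2\pi\ip{a_k}{s''}+O(|t_k|^{1/2})$. Summing over all components gives
\[
\sum_{\text{nodes}}\ip{a_k}{s'-s''}=O(|t_k|^{1/2}).
\]
Multiply by $\log(1/|t_k|)$ and use \eqref{eq:flux}. We obtain $\sum|s'-s''|^2=0$, as required.
\end{proof}

\section{The main lemma}\label{sec:mainlemma}

\begin{lemma}\label{lem:main}
Let $Y$ be a Riemann surface without compact components, possibly disconnected or empty, on which $P$ acts holomorphically with isolated fixed points. Let $F:Y\to T$ be an equivariant conformal minimal immersion. Let $M\subset Y$ be a compact, smoothly bounded, invariant domain with no fixed points on its boundary, and let $r\in\N$ and $\epsilon>0$.

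Then there are a compact connected Riemann surface $\Sigma$ with a holomorphic $P$-action, containing $M$ equivariantly, an equivariant Weierstrass form $\Phi$ on $\Sigma$, and a smooth equivariant map $F_*:\Sigma\to T$ extending $F|_M$, with the following properties.
\begin{enumerate}[\rm (a)]
\item The Gauss map of $\Phi$ is full and rigid.
\item On $M$ we have $\Re\Phi=d(F+u)$, where $u:M\to\R^n$ is equivariant and $\|u\|_{\Cc^r}<\epsilon$.
\item The pair $(\Sigma,\Phi)$ is given by \eqref{eq:double}, with $G:C\to Q$ equivariant, $f$ invariant, and $\deg B^2>\deg\omega_C+6|P|$. If $Y$ is empty, then $P$ acts freely on $C$.
\item There are $2n$ tori with one hole $H_1,\ldots,H_{2n}\subset\Sigma$ whose translates under $P\times\langle\iota\rangle$ are pairwise disjoint and disjoint from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a compact surface.}
Enlarge $M$ slightly without adding fixed points, take the Schottky double of the enlarged domain, and form the disjoint union with $P\times\CP^1$. By folding the double, $F|_M$ extends to a continuous equivariant map from this closed surface to $T$. Attach finitely many free orbits of tubes, away from $M$ and the fixed points, so that the surface becomes connected and contains $2n$ tori with one hole whose translates are disjoint from each other and from $M$. Give it an invariant complex structure which is unchanged near $M$ and near the fixed points, and call it $\Sigma_0$. Since $T$ is connected, $F|_M$ extends to a continuous equivariant map $\Sigma_0\to T$.

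Let $S\subset\Sigma_0$ be the disjoint union of $M$, the translates of the $2n$ tori, small invariant discs around the fixed points outside $M$, and one further free orbit of discs. Define an equivariant Weierstrass form $\Phi^0$ near $S$ as follows. Near $M$ it is $2\di F$. The remaining fixed points are mirror images of those in $M$, and near them we use the reflection of $\overline{2\di F}$. On the tori we use any Weierstrass form, and on the last orbit of discs we use a full one.

\smallskip
\emph{Step 2: algebraic approximation.}
We find an equivariant meromorphic null form $\Phi^1$ on $\Sigma_0$ which is holomorphic and close to $\Phi^0$ near $S$, which has the same real periods as $\Phi^0$ on $M$, and whose Gauss map $G_0:\Sigma_0\to Q$ satisfies
\begin{equation}\label{eq:free}
H^1(\Sigma_0,G_0^*TQ)=0.
\end{equation}
Note that $G_0$ is then full.

Let $k$ be the field of invariant meromorphic functions on $\Sigma_0$. By Galois descent, the equivariant meromorphic maps $\Sigma_0\to\C^n$ form an $n$-dimensional vector space over $k$, on which $\ip\cdot\cdot$ is nondegenerate. It contains a nonzero null vector by Tsen's theorem. Its null cone is therefore rational over $k$, and is not contained in a finite union of proper subspaces. Choose a null vector $e_\infty$ such that $\ip{e_\infty}{\Phi^0}$ does not vanish identically on any component of $S$. Choose a null vector $e_0$ with $\ip{e_0}{e_\infty}=1$, an orthogonal basis $e_1,\ldots,e_{n-2}$ of $\{e_0,e_\infty\}^\perp$, and an invariant meromorphic $1$-form $\theta\ne0$. For a tuple $\mathbf w=(\lambda,w_1,\ldots,w_{n-2})$ of functions, set
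\[
w=\sum_iw_ie_i,\qquad \Psi(\mathbf w)=\lambda\phi\,\theta,
\]
where $\phi$ is given by \eqref{eq:phi}. Then $\Phi^0=\Psi(\mathbf w^0)$ for a tuple $\mathbf w^0$ of invariant meromorphic functions near $S$.

Let $Z\subset S$ be a finite invariant set off which $\mathbf w^0$ and $\theta$ are holomorphic, $\lambda^0\theta$ has no zeros, and the maps $e_i$ form a holomorphic frame. Fix a large integer $\nu$. Call a tuple $\mathbf h$ of invariant functions \emph{admissible} if it is holomorphic near $S$ and vanishes to order $\nu$ on $Z$. For such $\mathbf h$, the form $\Psi(\mathbf w^0+\mathbf h)$ is holomorphic near $S$, and it is close to $\Phi^0$ if $\mathbf h$ is small. Every equivariant holomorphic form $\chi$ near $S$ which satisfies $\ip\chi{\Phi^0}=0$ and vanishes to sufficiently high order on $Z$ equals $d\Psi_{\mathbf w^0}(\mathbf h)$ for an admissible $\mathbf h$. By Lemma \ref{lem:periods}(a), there are admissible tuples $\mathbf h_i$ for which the classes of $\Re\, d\Psi_{\mathbf w^0}(\mathbf h_i)$ form a basis of $H^1(M,\R^n)^P$.

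By Runge's theorem, we may assume that the entries of the $\mathbf h_i$ lie in $k$. We can also find a tuple $\mathbf w^1$ with entries in $k$ such that $\mathbf w^1-\mathbf w^0$ is admissible and as small as desired. Fix a point $x_\infty\notin S$ at which the $e_i$ form a holomorphic frame. By a further small admissible change, we arrange that $w^1_1$ has a pole at $x_\infty$ whose order $b$ is as large as we wish and exceeds the pole orders there of all the other entries. The implicit function theorem gives small real numbers $x_i$ such that
\[
\Phi^1=\Psi\Big(\mathbf w^1+\sum_ix_i\mathbf h_i\Big)
\]
has the required real periods.

To prove \eqref{eq:free}, let $w$ and $\phi$ now refer to $\Phi^1$. Consider the meromorphic sections
\begin{equation}\label{eq:sections}
\phi\longmapsto e_i-\ip w{e_i}e_\infty,\qquad i=1,\ldots,n-2,
\end{equation}
of $\mathrm{Hom}(\ell,\ell^\perp/\ell)$. They span the generic fibre. Since $\phi$ has the coefficients $1,w_1,\ldots,w_{n-2}$ in our frame, their poles are bounded by a divisor $D_0$ which depends only on the frame. They vanish to order at least $b$ at $x_\infty$, because $\ip ww$ has a pole of order $2b$ there. Hence there is a map $\Oc(bx_\infty-D_0)^{n-2}\to G_0^*TQ$ whose cokernel has finite support. This gives \eqref{eq:free} for large $b$.

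\smallskip
\emph{Step 3: a section with simple zeros.}
The Jacobi fields of $G_0$ form a finite-dimensional space of real analytic maps. We can therefore choose points $q_1,\ldots,q_m\in\Sigma_0\setminus S$, in distinct orbits, such that
\begin{equation}\label{eq:q}
\text{a Jacobi field of $G_0$ vanishing at $q_1,\ldots,q_m$ vanishes identically.}
\end{equation}
After adding points, we may assume that $D=P\{q_1,\ldots,q_m\}$ meets every component of $\Sigma_0\setminus S$. Set $B_0=(\omega_{\Sigma_0}\otimes\ell)^{-1}$. Near $S$, $1/\Phi^1$ is an invariant holomorphic section of $B_0$ without zeros. We claim that there are $j\in\N$ with $H^1(B_0(jD))=0$ and invariant sections $\beta_0,\beta_1,\ldots,\beta_p$ of $B_0(jD)$ with the following properties.
\begin{enumerate}[\rm (i)]
\item The form $1/\beta_0$ is close to $\Phi^1$ near $S$, and has the same complex periods on $M$.
\item The map $\C^p\ni x\mapsto[1/(\beta_0+\sum_{i\ge1}x_i\beta_i)]\in H^1(M,\C^n)^P$ has invertible differential at $0$.
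\item As a section of $B_0(jD)$, $\beta_0$ has only simple zeros, and none of them lies in $D$.
\end{enumerate}

Lemma \ref{lem:periods}(b), Runge's theorem and the implicit function theorem give sections $\beta',\beta_1,\ldots,\beta_p$ of some $B_0(j'D)$ which satisfy (i) and (ii). Let $Z'$ be the set of zeros of $\beta'$ outside $D$. For large $j>j'$, Runge's theorem gives an invariant section $\eta$ of $B_0(jD)$ which takes fixed nonzero values on $Z'$ and is as small as desired on $S$. By a small change, we may assume that $\eta$ has no zeros on $D$. For small $\delta>0$, property (ii) gives $x_i=O(\delta\|\eta\|_S)$ such that
\[
\beta_0=\beta'+\delta\eta+\sum_ix_i\beta_i
\]
satisfies (i) and (ii). Near a point of $Z'\cup D$, in a suitable local coordinate and trivialisation, we have $\beta_0=z^\mu+\delta h_\delta(z)$. Here $\mu\ge1$, the functions $h_\delta$ are uniformly bounded, and $|h_\delta(0)|$ is bounded away from zero. The nearby zeros of $\beta_0$ thus have modulus comparable to $\delta^{1/\mu}$. At these zeros, the derivative $\mu z^{\mu-1}+O(\delta)$ is nonzero for small $\delta$. This proves (iii).

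\smallskip
\emph{Step 4: attaching rational curves.}
Choose constant null vectors $e_0,e_\infty$ as in Lemma \ref{lem:poly}, with $e_\infty$ not orthogonal to any $G_0(q_i)$. By polynomial interpolation, for any large $a$ there is a map $G_1:\CP^1\to Q$ as in that lemma with $G_1(i)=G_0(q_i)$ for $i=1,\ldots,m$. For every $g\in P$, take a copy $R_g$ of $\CP^1$ with the map $gG_1$, and attach its point $i$ to $gq_i\in\Sigma_0$ for each $i$. This gives a nodal curve $C_0$ with a $P$-action and an equivariant map $G:C_0\to Q$.

Every Jacobi field $s$ on $C_0$ is a translation field. Indeed, Lemma \ref{lem:poly} gives $s=\Pi v_g$ on $R_g$. Subtracting $\Pi v_1$, we may assume that $v_1=0$. Then $s$ vanishes on $\Sigma_0$ by \eqref{eq:q}. Hence $\Pi v_g$ vanishes at all the points $gq_i$. Applying \eqref{eq:q} to $\Pi g^{-1}v_g$ gives $v_g=0$.

On $R_g$, the sections \eqref{eq:sections} give a generically surjective map $\Oc(a)^{n-2}\to G^*TQ$. So for $a\ge m$, the restriction of $G^*TQ$ to $R_g$ has no first cohomology, even after twisting down by the $m$ nodes. Together with \eqref{eq:free}, this gives $H^1(C_0,G^*TQ)=0$.

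Smooth the nodes equivariantly by the equations $xy=t$. We obtain a family $\mathcal C$ of curves $C_t$ over a disc, with smooth total space and a fibrewise $P$-action. The family is a product near $S$. The vanishing of $H^1$ implies that the space of holomorphic maps from the fibres to $Q$ is smooth over the disc at $G$; see \cite[Theorem II.1.7]{Ko}, whose obstruction argument applies equally to analytic families. Linearising the action of $P$ at $G$ shows that the locus of equivariant maps is also smooth over the disc. After shrinking the disc, $G$ thus extends to an equivariant holomorphic map $G:\mathcal C\to Q$.

\smallskip
\emph{Step 5: the double cover.}
Let $\mathbf R$ be the divisor $\sum_gR_g$ on $\mathcal C$, let $\omega$ be the relative dualising sheaf, and set
\[
\Lc=(\omega\otimes\ell)^{-1}\big((j+1)\mathbf R\big).
\]
For $t\ne0$, the restriction of $\Lc$ to $C_t$ is $(\omega_{C_t}\otimes\ell)^{-1}$. Its restriction to $\Sigma_0$ is $B_0(jD)$, and its degree on $R_g$ is $2a+2-(j+2)m$. The numbers $j$ and $m$ and the genus of $C_t$ do not depend on $a$. For large $a$, we therefore have $H^1(C_0,\Lc)=0$ and the degree inequality in (c), and the sections $\beta_i$ extend to invariant sections on $C_0$.

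Choose a set $Z''$ of at most $n$ smooth points of $C_0$ in $R_1$ such that the planes $G(z)$, $z\in Z''$, have no common nonzero vector. This is possible since $G_1$ is nonconstant. By Bertini's theorem on $R_1$, we can choose the extension of $\beta_0$ to vanish on $Z''$ and to have only simple zeros. By (iii), none of the zeros is a node. All of them lie in free orbits, since $S$ contains the fixed points.

Multiplication by $\beta_0$ embeds $\Lc$ in $\Lc^2$ on $C_0$. Since $H^1(C_0,\Lc)=0$, it follows that $H^1(C_0,\Lc^2)=0$, and that $\Lc^2$ has an invariant section $f_1$ with no zeros in common with $\beta_0$. These vanishing statements also allow us to extend $f_1$ and all the $\beta_i$ to invariant sections over $\mathcal C$, after shrinking the disc. Set
\[
\beta=\beta_0+\sum_{i\ge1}x_i(t)\beta_i,\qquad f=\beta^2+tf_1.
\]
Near $S$, let $\sqrt f$ be the root close to $\beta$. By (i) and (ii), we can choose holomorphic functions $x_i(t)$ with $x_i(0)=0$ such that, for every small $t$, the form $1/\sqrt f$ has the same periods on $M\subset C_t$ as $\Phi^1$.

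Consider $\mathcal S=\{y\in\Lc:y^2=f\}$. Where $y\neq0$, it is locally isomorphic to $\mathcal C$. Over a zero of $\beta_0$ in $C_0$ its equation is
\[
(y-\beta)(y+\beta)/f_1=t,
\]
and $y-\beta$ and $(y+\beta)/f_1$ are local coordinates on $\mathcal S$. So $\mathcal S$ is a family as in Lemma \ref{lem:nodal}. Its central fibre consists of two copies of $C_0$ which cross at the zeros of $\beta_0$. By Step 4, a Jacobi field on this fibre equals $\Pi v^+$ on one copy and $\Pi v^-$ on the other. Continuity at $Z''$ gives $v^+=v^-$. Hence the Gauss map of $\Sigma=\mathcal S_t$ is rigid for small $t\ne0$.

Let $\Phi=1/y$, and embed $S$ in $\Sigma$ by $y=\sqrt f$. Then (a), (c) and (d) hold. On $M$, the form $\Re(\Phi-\Phi^0)$ is small and exact, and averaging a small primitive gives (b). Finally, the continuous equivariant map $\Sigma_0\to T$ from Step 1 extends to $C_0$, because $T$ is connected. Compose it with the projection $\Sigma\to C_t$ and with an equivariant map $C_t\to C_0$ collapsing the necks. An equivariant smoothing away from $M$ gives $F_*$.
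\end{proof}

\section{Proof of Theorem \ref{th:Runge}}\label{sec:Runge}

Let $(\Sigma,\Phi)$ be given by Lemma \ref{lem:main}. Call a closed $\R^n$-valued $1$-form \emph{minimal} if its local primitives are minimal immersions, not necessarily conformal. Rigidity allows us to change the periods freely; compare \cite{P}.

\begin{lemma}\label{lem:IFT}
Let $k\ge 2$. If a smooth equivariant closed form $\alpha$ is sufficiently $\Cc^{k+2}$-close to $\Re\Phi$, then there is a smooth equivariant map $v:\Sigma\to\R^n$ such that $\alpha+dv$ is minimal. Moreover, $v\to0$ in $\Cc^k$ as $\alpha\to\Re\Phi$ in $\Cc^{k+2}$.
\end{lemma}

\begin{proof}
Let $v$ range over the equivariant fields normal to $\Phi$, and let $\mathbf H$ be the mean curvature vector of the primitives of $\alpha+dv$. The derivative of $\Pi\mathbf H$ with respect to $v$ at $(\Re\Phi,0)$ is the Jacobi operator. It is self-adjoint, and by rigidity its kernel consists of the fields $\Pi e$ with $e\in(\R^n)^P$. The implicit function theorem in H\"older spaces gives a small $v$ such that $\Pi\mathbf H=\Pi e$ for some such $e$.

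The form $\mathbf H\,dA$ is a constant multiple of $d{*}(\alpha+dv)$, where the area form and the star operator refer to the induced metric. Hence $\int_\Sigma\ip{\mathbf H}e\,dA=0$. Since $\mathbf H$ is normal to planes close to those of $\Phi$, we have $|\mathbf H-\Pi\mathbf H|=o(1)|e|$. It follows that $\int_\Sigma|\Pi e|^2dA=o(1)|e|^2$. So $e=0$ and $\mathbf H=0$. Elliptic regularity shows that $v$ is smooth.
\end{proof}

Let $\Ec$ be the group of smooth maps $E:\Sigma\to T$ which vanish on $M$ and are equivariant for the \emph{linear} action. For a smooth map $E$ to a torus, write $\per E$ for the period homomorphism of $dE$ on $H_1(\Sigma,\Z)$. Fix a nonseparating loop $\delta_i$ in each of the tori $H_i$. We need two facts.
\begin{enumerate}[\rm (E1)]
\item Given $\lambda_1,\ldots,\lambda_{2n}\in\Lambda$, there is $E\in\Ec$, supported in the $P$-translates of the $H_i$, with $\per E(\delta_i)=\lambda_i$ for all $i$.
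\item The forms $dE/q$, with $E\in\Ec$ and $q\in\N$, are smoothly dense among the closed equivariant forms vanishing on $M$.
\end{enumerate}
For (E1), let $E$ wind once around $\lambda_i$ across an annulus dual to $\delta_i$, and extend it equivariantly. For (E2), a small change of the form makes its class in $H^1(\Sigma,M;\R^n)$ rational with respect to $\Lambda$. An integer multiple of it is then the differential of a map $(\Sigma,M)\to(T,0)$, and we sum this map over $P$.

Replacing $(E,q)$ by $(kE+E',kq)$, with $E'$ from (E1) and $k$ large, makes an arbitrarily small change of $dE/q$. In this way we can put its periods on the loops $\delta_i$ in general position.

\begin{lemma}\label{lem:lattice}
Let $A,A':H_1(\Sigma,\Z)\to\Lambda$ be homomorphisms. Assume that $A$ is onto and vanishes on $\delta_{n+1},\ldots,\delta_{2n}$, and that the values of $A'$ on these loops generate a sublattice of finite index $d$. Then $A+RA'$ is onto for every positive multiple $R$ of $d$.
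\end{lemma}

\begin{proof}
The index of the image divides $R^nd$, so each of its prime factors $p$ divides $R$. But for such $p$, the map $A+RA'$ equals $A$ modulo $p\Lambda$, and so it is onto modulo $p\Lambda$. Hence the index is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Runge}]
Since $F$ is equivariant, $\Lambda$ acts freely on $X$. So $F$ descends to a $P$-equivariant conformal minimal immersion $F:Y=X/\Lambda\to T$. Choose a domain $M\subset Y$ as in Lemma \ref{lem:main} which contains $K/\Lambda$ in its interior, and apply that lemma. Extend $u$ to a smooth equivariant map on $\Sigma$.

The closed equivariant form $\Re\Phi-dF_*-du$ vanishes on $M$. By (E2), we can approximate it by a form $dE/q$. We may assume that $A'=q\per F_*+\per E$ takes linearly independent values on $\delta_{n+1},\ldots,\delta_{2n}$. By (E1), there is $E_0\in\Ec$ such that $A=\per E_0$ maps $\delta_1,\ldots,\delta_n$ to a basis of $\Lambda$ and the remaining $\delta_i$ to zero. Take $R$ as in Lemma \ref{lem:lattice}, put $N=Rq$, and define
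\[
F_N=F_*+u+\frac{E_0+RE}{N}:\Sigma\to T_N .
\]
This map is equivariant and equals $F+u$ on $M$. Since $N\per F_N=A+RA'$, its periods generate $N^{-1}\Lambda$. For large $R$, the form $dF_N$ is as close to $\Re\Phi$ as we wish. Lemma \ref{lem:IFT} gives a small equivariant $v$ such that $\wh F=F_N+v$ is a minimal immersion.

The complex structure induced by $\wh F$ is invariant and close to the original one. Hence there is an equivariant embedding $\jmath_0:M\to\Sigma$, close to the inclusion in $\Cc^r$, which is holomorphic from the original structure to the new one. Indeed, write $\jmath_0=\exp\xi$ for an equivariant vector field $\xi$ and an invariant metric. The Cauchy--Riemann equation for $\jmath_0$ linearises to $\bar\di\xi$. On H\"older spaces over the bordered surface $M$, this operator has a bounded right inverse, which we may average over $P$. So the implicit function theorem applies.

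We now have $\wh F\circ\jmath_0=F+b$ modulo $N^{-1}\Lambda$, where $b:M\to\R^n$ is equivariant and $\Cc^r$-small. Let $\wt X$ be the surface \eqref{eq:lift} associated with $\wh F$, and let $\wt F$ be its projection to $\R^n$. For $x\in X$ with image $[x]\in M$, set
\[
\jmath(x)=\big(\jmath_0([x]),\,F(x)+b([x])\big)\in\wt X.
\]
This map is equivariant and holomorphic. It is injective because distinct points of a $\Lambda$-orbit have distinct images under $F$. Finally, $\wt F\circ\jmath-F=b$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:sym}

Apply Lemma \ref{lem:main} with $Y=\varnothing$. Then $P$ acts freely on $C$ and on $\Sigma$. Let $\wh\Sigma$ be the universal cover of $\Sigma$. Let $\pi\subset\wh\pi$ be the groups of all lifts to $\wh\Sigma$ of the elements of $P$ and of $P\times\langle\iota\rangle$, respectively. Denote by $\mathsf g$ the metric induced by $\Re\Phi$.

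\smallskip
\emph{Step 1: after a small change of $f$, every isometry of $(\wh\Sigma,\mathsf g)$ lies in $\wh\pi$.}
Small changes of the invariant section $f$ preserve the conclusions of Lemma \ref{lem:main}, since the dimension of the space of Jacobi fields is upper semicontinuous. Let $-\kappa$ be the Gaussian curvature of $\mathsf g$. The tensor $\mathsf h=\kappa\mathsf g$ depends only on $G$. It descends to $C$, where it is a metric on $\{dG\ne0\}$. In a local trivialisation we have $\kappa=|f|\kappa_0$, where $\kappa_0$ is independent of $f$. On the set $\{\kappa>0\}\subset C$, define
\[
\psi=\log\kappa,\qquad I_f=\big(\psi,\ |\nabla\psi|^2,\ \nabla^2\psi(\nabla\psi,\nabla\psi)\big),
\]
with derivatives and norms taken in $\mathsf h$. The function $I_f$ is preserved by local isometries of $\mathsf g$.

Fix $x\in C$ with $dG(x)\ne0$. By the degree inequality in Lemma \ref{lem:main}(c), invariant sections of $B^2$ have arbitrary $2$-jets at any two points in distinct orbits. By varying the $2$-jet of $f$ at $x$, we can vary the value, the gradient and the trace-free Hessian of $\psi$ at $x$ freely. So for almost every $f$ we have $f(x)\neq0$ and
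\begin{equation}\label{eq:coord}
d\psi\wedge d|\nabla\psi|^2\ne0\quad\text{at }x,
\end{equation}
and at such $f$ the value $I_f(x)$ depends submersively on this jet. Among these $f$, the pairs $(f,x')$ with $x'\notin Px$ and $I_f(x')=I_f(x)$ therefore form a submanifold of real codimension three. Since $x'$ has two real parameters, almost every $f$ occurs in no such pair.

Choose $f$ with these properties for all $x$ in a countable dense subset of $\{dG\neq0\}$. A local isometry of $(\Sigma,\mathsf g)$ then maps a dense set of points into their own orbits under $P\times\langle\iota\rangle$. By continuity it does so for all points. By Baire's theorem it agrees with an element of this group on an open set, and hence on its whole connected domain. This proves the claim.

\smallskip
\emph{Step 2: breaking the involution.}
Let $\alpha$ be an equivariant minimal form on $\Sigma$, with induced metric $\mathsf g_\alpha$, such that
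\begin{equation}\label{eq:asym}
\int_{\delta_1+\iota\delta_1}\alpha\ne0 .
\end{equation}
We claim that the following holds if $\alpha$ is sufficiently $\Cc^5$-close to $\Re\Phi$:
\begin{equation}\label{eq:claim}
\text{if $\varphi$ is an isometry of $(\wh\Sigma,\mathsf g_\alpha)$ and $\varphi^*\alpha=O\alpha$ with $O\in \mathrm O(n)$, then $\varphi\in\pi$.}
\end{equation}

Suppose that there are counterexamples $(\alpha_k,\varphi_k,O_k)$ with $\alpha_k\to\Re\Phi$. First observe that isometries of $\mathsf g_{\alpha_k}$ which converge to the identity are eventually equal to it. Indeed, they preserve the map $(\psi,|\nabla\psi|^2)$ formed from $\mathsf g_{\alpha_k}$, and by \eqref{eq:coord} this map is injective on a fixed small disc for large $k$.

The group $\pi$ acts cocompactly. After composing $\varphi_k$ with elements of $\pi$ and passing to a subsequence, we may thus assume that $\varphi_k$ converges to an isometry of $\mathsf g$. By Step 1, we may further assume that the limit is either the identity or a lift $\hat\iota$ of $\iota$. The first case is excluded by the observation above.

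In the second case $O_k\to-I$, because $\iota^*\Phi=-\Phi$ and $\Phi$ is full. For each deck transformation $\gamma$ of $\wh\Sigma\to\Sigma$, the observation gives $\varphi_k\gamma\varphi_k^{-1}=\hat\iota\gamma\hat\iota^{-1}$ for large $k$. Apply this to a finite set of generators. The period homomorphism $c_k$ of $\alpha_k$ then satisfies $c_k\circ\iota_*=O_kc_k$. Hence $O_k$ fixes the vector $c_k(\delta_1+\iota\delta_1)$, which is nonzero by \eqref{eq:asym}. This contradicts $O_k\to-I$ and proves \eqref{eq:claim}.

\smallskip
\emph{Step 3: integral periods.}
By (E1) and (E2), there is a form $dE/q$, arbitrarily close to $\Re\Phi$, which satisfies \eqref{eq:asym} and has linearly independent periods on $\delta_{n+1},\ldots,\delta_{2n}$. Here we use that $\iota H_1$ is disjoint from the $P$-translates of the $H_i$. Choose $E_0\in\Ec$ such that $A=\per(F_*+E_0)$ maps $\delta_1,\ldots,\delta_n$ to a basis of $\Lambda$ and the remaining $\delta_i$ to zero. Apply Lemma \ref{lem:lattice} with $A'=\per E$. For arbitrarily large $R$, the equivariant map
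\[
F_R=F_*+E_0+RE:\Sigma\to T
\]
has periods generating $\Lambda$. Moreover, $dF_R/(Rq)\to dE/q$ as $R\to\infty$. For large $R$, Lemma \ref{lem:IFT} gives a minimal form $\alpha=dF_R/(Rq)+dv$ which satisfies \eqref{eq:asym} and is close enough to $\Re\Phi$ for \eqref{eq:claim} to hold.

Give $\Sigma$ the complex structure induced by the minimal immersion $F_R+Rqv:\Sigma\to T$. Let $F:X\to\R^n$ be its lift \eqref{eq:lift}, with $N=1$. Then $X$ is connected, $\Gamma$ acts freely on $X$, and $X/\Gamma=\Sigma/P$. Let $\wh F:\wh\Sigma\to\R^n$ be the lift of $F$. The group $\pi$ consists of the lifts of the elements of $\Gamma$ from $X$ to $\wh\Sigma$.

Let $\mu$ be a Euclidean motion preserving $F(X)$. This set is a countable union of embedded closed discs. By Baire's theorem, $\mu\circ\wh F=\wh F\circ\varphi$ on some open set, where $\varphi$ is a local isometry of $\mathsf g_\alpha$. The surface $(\wh\Sigma,\mathsf g_\alpha)$ is complete, simply connected and real analytic. So $\varphi$ extends to a global isometry \cite[Corollary VI.6.4]{KN}, and the identity $\mu\circ\wh F=\wh F\circ\varphi$ persists by analytic continuation. By \eqref{eq:claim} we have $\varphi\in\pi$. Hence $\mu$ agrees with an element of $\Gamma$ on $F(X)$. Since $F(X)$ affinely spans $\R^n$, we conclude that $\mu\in\Gamma$.

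Finally, the genus of $X/\Gamma$ does not depend on $R$. The supremum of the absolute Gaussian curvature of $F(X)$ is positive and of size $O(R^{-2})$. Infinitely many of these surfaces are therefore pairwise noncongruent. \qed

\end{document}
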